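# A short martingale proof of the limit theorems for time-dependent averages of the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Yi proved weak and strong laws of large numbers, a central limit criterion, and a total variation estimate for averages of the nonlinear stochastic heat equation over $[-e^{\lambda t},e^{\lambda t}]$. We derive all four theorems from one elementary $L^1$ concentration inequality, using the Itô isometry, Doob's inequality and Itô's formula. The proof also gives more. The strong law holds at the threshold of the weak law. Exponential convergence in total variation holds at the threshold of the qualitative central limit theorem.

## 1. Introduction

Let $W$ be space-time white noise and let $\Gamma_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Let $u$ be the mild solution of $\partial_tu=\frac12\partial_x^2u+\sigma(u)\dot W$ with $u(0,\cdot)=1$:
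$$
u(t,x)=1+\int_0^t\!\!\int_{\mathbb R}\Gamma_{t-s}(x-y)\,\sigma(u(s,y))\,W(ds\,dy). \tag{1}
$$
As in [KY], we assume that $\sigma$ has Lipschitz constant $\sigma_+$, that $\sigma(0)=0$, and that $|\sigma(w)|\ge\sigma_-|w|$ for some $\sigma_->0$.

Write $\overline\gamma(p)$ and $\underline\gamma(p)$ for the upper and lower limits of $t^{-1}\log E|u(t,0)|^p$ as $t\to\infty$. The function $\overline\gamma$ is finite [FK], convex and nonnegative on $[1,\infty)$, and $\overline\gamma(1)=0$. Its right derivative at $1$ is denoted by $\overline\gamma'(1)$. Put
$$
S(t,R)=\int_{-R}^R(u(t,x)-1)\,dx,\qquad F(t,R)=\frac{S(t,R)}{\sqrt{\operatorname{Var}S(t,R)}},\qquad \theta(p)=\frac{2\overline\gamma(p)-p\,\underline\gamma(2)}{p-2}\quad(p\ne2).
$$
Throughout, $Z$ is a standard normal variable and $\lambda>0$.

### Previous results

Kim and Yi [KY] proved the following for $R=e^{\lambda t}$ and $t\to\infty$. Numbering and constants are those of the arXiv version.

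- **Theorem 1.1.** If $\lambda>\overline\gamma'(1)$, then $S/R\to0$ in probability.
- **Theorem 1.2.** If $\lambda>\frac56\overline\gamma(4)$, then $S/R\to0$ almost surely.
- **Theorem 1.3.** If $\lambda>\inf_{2<p<3}\theta(p)$, then $F\to Z$ in law. If $\lambda<\sup_{1<p<2}\theta(p)$, then $F\to0$ in probability. (They write $p=2\pm\epsilon$.)
- **Theorem 1.4.** If $\lambda>2^9\sigma_+^4+\theta(4)$, then $d_{TV}(F,Z)$ decays exponentially in $t$.

The lattice analogues of the weak law and the central limit theorem are due to Cranston and Molchanov [CM]. For fixed $t$, Huang, Nualart and Viitasaari [HNV] proved $d_{TV}(F,Z)=O(R^{-1/2})$ by the Malliavin–Stein method. The regime $t=o(\log R)$ is treated in [CKNP]. Li and Milesis [LM] recently obtained fixed-time bounds in Kolmogorov distance without Malliavin calculus, using localization and Stein's method. I know of no other proof of the four theorems above, and of no improvement of their thresholds. See [KKY, §1.1] for an account of the subject as of September 2026.

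### What is new

**Theorem.** *Let $R=e^{\lambda t}$ and $t\to\infty$.*

**(a)** *If $\lambda>\overline\gamma'(1)$, then $S(t,R)/R\to0$ almost surely and in $L^1$.*

**(b)** *If $\lambda<\sup_{1<p<2}\theta(p)$, then $F(t,R)\to0$ in $L^1$.*

**(c)** *If $\lambda>\inf_{2<p\le4}\theta(p)$, then there is $c>0$ such that $d_{TV}(F(t,R),Z)\le e^{-ct}$ for all large $t$.*

Convexity gives $\overline\gamma'(1)\le\overline\gamma(4)/3$, so (a) contains Theorems 1.1 and 1.2 of [KY]. Parts (b) and (c) contain Theorems 1.3 and 1.4.

For $\sigma(w)=w$, both Lyapunov exponents equal $p(p^2-1)/24$ [GL], so $\theta(p)=p(p+2)/12$. The conditions become:

| Conclusion | [KY] | This paper |
|---|---|---|
| Strong law | $\lambda>25/12$ | $\lambda>1/12$ |
| Exponential rate in total variation | $\lambda>514$ | $\lambda>2/3$ |

By (b), the value $2/3$ cannot be lowered.

### Comparison of the proofs

In [KY], Theorems 1.1–1.3 rest on a high-moment localization theorem imported from [CJK, KKX]. Their proofs also use two block decompositions, two von Bahr–Esseen inequalities, a quantitative Kolmogorov continuity argument and Lyapunov's central limit theorem. Theorem 1.4 has a separate proof. It uses the Malliavin–Stein bound, the Clark–Ocone formula and imported estimates on Malliavin derivatives.

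None of these is used here. Second-moment computations (Lemma 1) and one truncation give a concentration inequality (Lemma 2). Applied to $u$, this inequality gives (a) and (b). Applied to $\sigma(u)^2$, it shows that $S$ is the endpoint of a martingale whose quadratic variation is nearly deterministic. One application of Itô's formula (Lemma 3) then gives (c).

### Standard facts and notation

We use only the following basic properties of (1).

1. Picard iteration converges to the unique solution. The solution is continuous, has mean $1$, and has all moments bounded on each strip $[0,T]\times\mathbb R$. Its law is invariant under spatial shifts [W, D].
2. Almost surely $u\ge0$ [M, S].
3. The weak form of the equation holds [W, S]. In particular, for $\psi\in C_c^\infty(\mathbb R)$,
$$\int\psi(x)(u(t,x)-1)\,dx-\frac12\int_0^t\!\!\int\psi''(x)u(s,x)\,dx\,ds$$
is a continuous martingale.

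Constants implicit in $\lesssim$ and $\asymp$ depend only on $\sigma_\pm$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set
$$
f(t)=Eu(t,0)^2\ge1,\qquad \xi(t)=E\sigma(u(t,0))^2\asymp f(t),\qquad \ell=\ell(t,R)=1+t+\log R .
$$

## 2. The concentration inequality

**Lemma 1.** *Let $\beta=\sigma_+^4+\frac14$ and $0\le s\le t$.*

*(i) $f(s)\lesssim f(t)$. If $t\ge1$, then $f(t)\asymp\int_0^tf$.*

*(ii) $\|u(t,0)-u(s,0)\|_2^2\lesssim f(t)\sqrt{t-s}$.*

*(iii) If $G:\mathbb R\to[0,1]$ is Lipschitz, then for every $z\in\mathbb R$,*
$$|\operatorname{Cov}(G(u(t,0)),G(u(t,z)))|\le3\operatorname{Lip}(G)\,e^{\beta t/2-|z|/4}.$$

*Proof.* Let $k(r)=\int\Gamma_r^2=(4\pi r)^{-1/2}$, and let $*$ denote convolution in time.

(i) The Itô isometry gives $f=1+k*\xi\asymp1+k*f$. Substitute this relation into itself, and use $(k*1)(t)=\sqrt{t/\pi}$ and $k*k=1/4$. This gives
$$f(t)\asymp1+\sqrt t+\int_0^tf.$$
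Both claims follow, because the right side is increasing and $f\ge1$.

(ii) Put $h=t-s$. By the isometry and (i), the left side is at most a constant times
$$
f(t)\Big(\int_0^hk(r)\,dr+\int_0^\infty\!\!\int(\Gamma_{r+h}-\Gamma_r)^2\,dx\,dr\Big).
$$
By scaling, the bracket equals $C\sqrt h$. The constant $C$ is finite because $\int(\Gamma_{r+1}-\Gamma_r)^2dx=k(r+1)-2k(r+\frac12)+k(r)$ is integrable in $r$.

(iii) Define
$$
\mathcal K\varphi(t,x)=\sigma_+^2\int_0^t\!\!\int\Gamma_{t-s}(x-y)^2\varphi(s,y)\,dy\,ds,\qquad w_j(t,x)=e^{\beta t-jx}\quad(j=0,1).
$$
Since $\Gamma_r^2=k(r)\Gamma_{r/2}$, we have
$$\mathcal Kw_j\le w_j\,\sigma_+^2\int_0^\infty k(r)e^{-(\beta-1/4)r}\,dr=\tfrac12w_j.$$
Hence, for any $\varphi\ge0$ that is bounded on each strip $[0,T]\times\mathbb R$,
$$
\varphi\le w_j+\mathcal K\varphi\quad\Longrightarrow\quad\varphi\le2w_j. \tag{2}
$$
To see this, iterate the hypothesis and note that $\mathcal K^n\varphi\le C_T2^{-n}w_0\to0$ on the strip. In particular, $f\le1+\mathcal Kf$ gives $f\le2w_0$.

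Let $u^+$ and $u^-$ solve (1) with the noise restricted to $y>0$ and to $y<0$, respectively. The same Picard iteration constructs them, with second moments bounded on strips. Each is a function of its own half of the noise, so they are independent.

Put $d(t,x)=E|u(t,x)-u^+(t,x)|^2$. Since $f(s)\mathbf 1_{y<0}\le2w_1(s,y)$, the isometry gives
$$d\le\mathcal Kd+\mathcal K(f\mathbf 1_{y<0})\le\mathcal Kd+w_1 .$$
By (2), $\|u(t,x)-u^+(t,x)\|_2\le\sqrt2\,e^{(\beta t-x)/2}$. By symmetry, the same bound holds for $\|u(t,-x)-u^-(t,-x)\|_2$.

Take $x=|z|/2$. By stationarity, the covariance in (iii) equals $\operatorname{Cov}(G(u(t,x)),G(u(t,-x)))$. Replace $u(t,x)$ by $u^+(t,x)$, and then $u(t,-x)$ by $u^-(t,-x)$. As $0\le G\le1$, each replacement changes the covariance by at most $\sqrt2\operatorname{Lip}(G)e^{(\beta t-x)/2}$. After both replacements the covariance is zero. ∎

Restricting the noise is an idea from [CJK], and exponentially weighted moment bounds are used in [FK]. A similar estimate for bounded intervals is [LM, Lemma 4.1].

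The next step is the classical Marcinkiewicz–Zygmund truncation. The crude exponent $\beta$ will enter only through the factor $\sqrt\ell$, so it has no effect on the thresholds.

**Lemma 2.** *Let $Y(x)=g(u(t,x))$, where $g(w)=|w|$ or $g(w)=\sigma(w)^2$. Let $t\ge0$, $R\ge1$ and $1\le q\le2$. If $\psi:\mathbb R\to[0,1]$ is measurable and $\int\psi\le2R$, then*
$$
E\Big|\int\psi(x)\,(Y(x)-EY(x))\,dx\Big|\lesssim\sqrt\ell\;R^{1/q}\,\|Y(0)\|_q .
$$

*Proof.* Let $K=R^{1/q}\|Y(0)\|_q$ and $G=\min(g/K,1)$, so that
$$Y=K\,G(u(t,\cdot))+(Y-K)_+.$$
We have $E(Y-K)_+\le K^{1-q}EY^q=K/R$. So the second term, once centered and integrated against $\psi$, contributes at most $4K$.

For the two choices of $g$, the Lipschitz constant of $G$ is at most $1/K$ and $2\sigma_+/\sqrt K$, respectively. Since $K\ge EY\ge\min(1,\sigma_-^2)$, we get $\operatorname{Lip}(G)\lesssim1$. Also
$$EG(u(t,0))^2\le EG(u(t,0))^q\le K^{-q}EY^q=1/R.$$
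By Cauchy–Schwarz and Lemma 1(iii),
$$
\operatorname{Var}\int\psi(x)G(u(t,x))\,dx\lesssim R\int\min\big(R^{-1},\,e^{\beta t/2-|z|/4}\big)\,dz\lesssim\ell .
$$
For the last step, split the integral at $|z|=2\beta t+4\log R$. So the first term contributes at most a constant times $K\sqrt\ell$. ∎

## 3. Proof of (a)

For bounded, compactly supported $\chi$, put
$$I_R(t,\chi)=\int\chi(x)\,(u(t,Rx)-1)\,dx.$$
Since $\lambda>\overline\gamma'(1)$, there is $q\in(1,2]$ with $\overline\gamma(q)<(q-1)\lambda$. Suppose $0\le\chi\le\mathbf 1_{[-2,2]}$. Apply Lemma 2 to $Y=u(t,\cdot)$ and $\psi=\chi(\cdot/R)$, with $2R$ in place of $R$. For $R=e^{\lambda t}$, some $c>0$ and all large $t$, it gives
$$
E|I_R(t,\chi)|\lesssim\sqrt\ell\,R^{1/q-1}\|u(t,0)\|_q\le e^{-ct}. \tag{3}
$$
The choice $\chi=\mathbf 1_{[-1,1]}$ proves convergence in $L^1$.

Now let $\chi$ also be smooth, let $n$ be a positive integer, and let $R_n=e^{\lambda n}$. By the weak form, for $t\le n$ the process $I_{R_n}(t,\chi)$ differs from a continuous martingale $N_t$ by at most
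$$
D_n=\frac1{2R_n^2}\int_0^n\!\!\int|\chi''(x)|\,u(s,R_nx)\,dx\,ds,\qquad\text{where}\quad ED_n=\frac n{2R_n^2}\int|\chi''| .
$$
Doob's maximal inequality and Markov's inequality give
$$
\varepsilon\,P\Big(\sup_{t\le n}|I_{R_n}(t,\chi)|>2\varepsilon\Big)\le E|N_n|+ED_n\le E|I_{R_n}(n,\chi)|+2ED_n .
$$
By (3), this is summable in $n$. The Borel–Cantelli lemma yields
$$
\sup_{t\le n}|I_{R_n}(t,\chi)|\to0\quad\text{almost surely.} \tag{4}
$$

Fix $\delta>0$. Choose a finite family $\mathcal X$ of such smooth functions with the following property: for each $r\in[e^{-\lambda},1]$ there are $\chi_\pm\in\mathcal X$ with $\chi_-\le\mathbf 1_{[-r,r]}\le\chi_+$ and $\int(\chi_+-\chi_-)\le\delta$.

For $t\in(n-1,n]$, take $r=e^{\lambda(t-n)}$. Since $u\ge0$,
$$
e^{-\lambda t}|S(t,e^{\lambda t})|=r^{-1}\big|I_{R_n}(t,\mathbf 1_{[-r,r]})\big|\le e^\lambda\Big(\delta+\max_{\chi\in\mathcal X}|I_{R_n}(t,\chi)|\Big).
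$$
Apply (4), and then let $\delta\to0$ along a sequence. ∎

## 4. The martingale, and proof of (b)

Fix $t\ge1$ and $R\ge\sqrt t$. For $0\le s\le t$, let
$$\phi_s(y)=P\big(|y+\sqrt{t-s}\,Z|\le R\big).$$
As in [HNV], the stochastic Fubini theorem gives $S(t,R)=M_t$, where
$$
M_s=\int_0^s\!\!\int\phi_r(y)\sigma(u(r,y))\,W(dr\,dy),\qquad d\langle M\rangle_s=a_s\,ds,\qquad a_s=\int\phi_s(y)^2\sigma(u(s,y))^2\,dy .
$$
We have $0\le\phi_s\le1$ and $\int\phi_s=2R$. On $[-R,R]$ we also have $\phi_s\ge P(0\le Z\le1)>1/3$. Thus $\int\phi_s^2\asymp R$, and by Lemma 1(i),
$$
m_s:=Ea_s\asymp Rf(s),\qquad\operatorname{Var}S(t,R)=\int_0^tm_s\,ds\asymp Rf(t). \tag{5}
$$

To prove (b), choose $p\in(1,2)$ with $\lambda<\theta(p)$, and let $R=e^{\lambda t}$ with $t$ large. Lemma 2 and (5) give
$$
E|F(t,R)|\lesssim\sqrt\ell\,R^{\frac1p-\frac12}\,\frac{\|u(t,0)\|_p}{\|u(t,0)\|_2}\le\exp\Big\{-\Big(\frac1p-\frac12\Big)(\theta(p)-\lambda)t+o(t)\Big\}\to0 .\qquad∎
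$$

## 5. A total variation bound for martingales

The next lemma does not involve the stochastic heat equation.

**Lemma 3.** *Let $(M_s)_{0\le s\le t}$ be a continuous martingale with $M_0=0$ and $d\langle M\rangle_s=\rho_sm_s\,ds$. Assume that $\rho\ge0$ is progressively measurable. Assume that $m>0$ is deterministic and measurable, with $m_s\le\kappa m_r$ whenever $s\le r\le t$. Put $V=\int_0^tm_s\,ds$. Then*
$$
d_{TV}\big(M_t/\sqrt V,\,Z\big)\le(\kappa+3)\Big(E|\rho_t-1|+2\int_0^t\frac{E|\rho_s-\rho_t|}{t-s}\,ds\Big).
$$

The proof is Lindeberg's method in continuous time: at time $s$, replace the future of $M$ by a Gaussian variable. If this Gaussian is given the deterministic variance $\int_s^tm$, bounded test functions lead to the integral $\int_0^tE|\rho_s-1|\,ds/(t-s)$, which in general diverges. We instead multiply that variance by a running average of $\rho$.

Using regularity near the terminal time in place of Malliavin calculus is in the spirit of Fournier and Printems [FP]. Related entropy bounds for stochastic integrals appear in [EMZ].

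*Proof.* We may assume that the right side is finite.

*Step 1: the running average.* For $s<t$, define the adapted process
$$
b_s=(t-s)\Big(\frac1t+\int_0^s\frac{\rho_r\,dr}{(t-r)^2}\Big),\qquad\text{so that}\qquad b_0=1,\quad b_s'=\frac{\rho_s-b_s}{t-s}.
$$
Pathwise, for almost every $s$,
$$
|b_s'|\le\frac{|\rho_s-\rho_t|+|b_s-\rho_t|}{t-s},\qquad\frac d{ds}|b_s-\rho_t|\le\frac{|\rho_s-\rho_t|-|b_s-\rho_t|}{t-s}.
$$
Adding these and integrating gives
$$
J:=\int_0^t|b_s'|\,ds\le|\rho_t-1|+2\int_0^t\frac{|\rho_s-\rho_t|}{t-s}\,ds .
$$
It therefore suffices to bound the distance by $(\kappa+3)EJ$.

Let $\tau$ be the first time $s<t$ at which $b_s\le1/2$, and let $\tau=t$ if there is no such time. Then
$$P(\tau<t)\le P(J\ge1/2)\le2EJ.$$

*Step 2: Itô's formula.* Let $h:\mathbb R\to[0,1]$ be continuous, and put $H(x,A)=Eh(x+\sqrt A\,Z)$. The function $H$ is continuous for $A\ge0$. For $A>0$ it is smooth, with
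$$
\partial_AH=\tfrac12\partial_x^2H=\frac1{2A}E\big[h(x+\sqrt A\,Z)(Z^2-1)\big],\qquad\text{so}\qquad|\partial_AH|\le\frac1{2A}.
$$
Put $v_s=\int_s^tm_r\,dr$ and $A_s=b_sv_s$. The assumption on $m$ gives $(t-s)m_s\le\kappa v_s$. By Itô's formula, the drift of $H(M_s,A_s)$ is
$$
\partial_AH\cdot(A_s'+\rho_sm_s)=\partial_AH\cdot b_s'\,\big(v_s+(t-s)m_s\big).
$$
For $s<\tau$ we have $2A_s\ge v_s$, so this drift is at most $(1+\kappa)|b_s'|$ in absolute value.

The local martingale part, stopped at $\tau$, is then bounded by the integrable variable $1+(1+\kappa)J$. Hence it has mean zero. Since $H(M_0,A_0)=Eh(\sqrt VZ)$, we obtain for every $r<t$
$$
\big|EH(M_{r\wedge\tau},A_{r\wedge\tau})-Eh(\sqrt VZ)\big|\le(1+\kappa)EJ .
$$

Let $r\uparrow t$. Since $A_r\le(1+J)v_r\to0$, the variable $H(M_{r\wedge\tau},A_{r\wedge\tau})$ converges to a $[0,1]$-valued limit that equals $h(M_t)$ on $\{\tau=t\}$. Therefore
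$$|Eh(M_t)-Eh(\sqrt VZ)|\le(1+\kappa)EJ+P(\tau<t)\le(\kappa+3)EJ.$$
The supremum of the left side over continuous $h:\mathbb R\to[0,1]$ is the total variation distance. ∎

## 6. Proof of (c)

Let $t\ge1$, $R\ge\sqrt t$ and $2<p\le4$. Take $M$, $a$ and $m$ from Section 4, and put $\rho_s=a_s/m_s$. By (5) and Lemma 1(i), Lemma 3 applies with $\kappa\lesssim1$. We need two bounds on $\rho$.

*Concentration.* Apply Lemma 2 at time $s$ with $g=\sigma^2$, $\psi=\phi_s^2$ and $q=p/2$. Dividing by $m_s\asymp Rf(s)$ gives
$$
\sup_{s\le t}E|\rho_s-1|\lesssim\eta:=\sqrt\ell\,R^{\frac2p-1}Q_p(t),\qquad\text{where}\quad Q_p(t)=\sup_{s\le t}\frac{\|u(s,0)\|_p^2}{\|u(s,0)\|_2^2}\ge1. \tag{6}
$$

*Continuity at time $t$.* Let $h=t-s$. The function $\phi_s$ is the average of the translates of $\phi_t=\mathbf 1_{[-R,R]}$ by $\sqrt h\,Z$. Hence
$$\int|\phi_s^2-\phi_t^2|\le2\int|\phi_s-\phi_t|\le4\sqrt h.$$
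By Cauchy–Schwarz and Lemma 1(i)–(ii),
$$E|\sigma(u(s,y))^2-\sigma(u(t,y))^2|\lesssim f(t)\,h^{1/4}.$$
Since $h^{1/4}\le R$, these two bounds give
$$E|a_s-a_t|\lesssim f(t)\big(\sqrt h+Rh^{1/4}\big)\lesssim m_t\,h^{1/4}.$$
Now $m_t(\rho_s-\rho_t)=(a_s-a_t)+\rho_s(m_t-m_s)$, where $E\rho_s=1$ and $|m_t-m_s|\le E|a_s-a_t|$. Therefore
$$
E|\rho_s-\rho_t|\lesssim(t-s)^{1/4}. \tag{7}
$$

*Conclusion.* In Lemma 3, use (7) where $t-s\le R^{-4}$ and (6) elsewhere. The resulting bound is a constant times $\eta+R^{-1}+\eta\log(tR^4)$. Since $\eta\ge R^{-1}$, we obtain the non-asymptotic estimate
$$
d_{TV}(F(t,R),Z)\lesssim(1+t+\log R)^{3/2}\,R^{\frac2p-1}\,Q_p(t). \tag{8}
$$

Choose $p\in(2,4]$ with $\lambda>\theta(p)$, and set
$$\mu=\tfrac2p\overline\gamma(p)-\underline\gamma(2)=\big(1-\tfrac2p\big)\theta(p).$$
By Jensen's inequality, $\mu\ge0$. The ratio in the definition of $Q_p$ is locally bounded, and it is at most $e^{\mu s+o(s)}$ as $s\to\infty$. Hence $Q_p(t)\le e^{\mu t+o(t)}$. For $R=e^{\lambda t}$, estimate (8) becomes
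$$
d_{TV}\big(F(t,e^{\lambda t}),Z\big)\le\exp\Big\{-\Big(1-\frac2p\Big)(\lambda-\theta(p))\,t+o(t)\Big\}.
$$
This proves (c). ∎

**Remark.** For fixed $t\ge1$ and $p=4$, estimate (8) recovers the rate $R^{-1/2}$ of [HNV] under our assumptions on $\sigma$, up to a factor $(\log R)^{3/2}$. Like [KY], we make no claim when $\lambda$ equals one of the thresholds.
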